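\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\def\proof{\noindent{\it Proof.}\quad}
\def\rem{\noindent{\it Remark.}\quad}
\def\qed{\quad$\square$\par\medskip}
\def\I{\sqrt{-1}}
\def\Q{{\mathbb Q}}
\def\RR{\Psi^{\rm RR}_k}
\def\NS{\Psi^{\rm SS}_k}
\def\per{\mathop{\rm per}\nolimits_{\xi}}
\def\up{\uparrow}
\def\dn{\downarrow}

\begin{document}

\begin{center}
{\Large\bf Computational complexity of\\[3pt] the Read--Rezayi wave functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

{\narrower\noindent
{\bf Abstract.}\enspace
We prove that evaluating the Read--Rezayi wave function of level $k$ is
\#P-hard for every fixed $k\ge3$. The same holds for the non-abelian
spin-singlet wave function for every fixed $k\ge2$.
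All the remaining members of the two series are products or Pfaffians.
We also show that it is \#P-hard to approximate the absolute value of these
functions within a factor of two.
\par}

\tableofcontents

\section{Introduction}

In this paper we determine which members of two series of quantum Hall wave
functions can be evaluated in polynomial time. The two series are the
Read--Rezayi states \cite{RR} and the non-abelian spin-singlet states \cite{AS,ARRS}.

A trial wave function is an explicit polynomial in the positions of the
particles, multiplied by a Gaussian. A Monte Carlo calculation has to evaluate
it at given points. Hence it is a basic question whether the polynomial has a
formula which can be evaluated for a large number of particles.

Let us first recall the cases where such a formula is known.
The Read--Rezayi polynomial $\RR$ is obtained by dividing $kn$ particles
into $k$ groups of size $n$, multiplying the squared Vandermonde determinants of
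the groups, and summing over all divisions \cite{CGT}.
For $k=1$ it is the Laughlin product. For $k=2$ the sum collapses to the
Pfaffian of Moore and Read \cite{MR}:
\begin{equation}
\Psi^{\rm RR}_2(z_1,\dots,z_{2n})=
2^n\,{\rm Pf}\Bigl(\frac1{z_i-z_j}\Bigr)\prod_{i<j}(z_i-z_j).
\label{pf}
\end{equation}
The spin-singlet polynomial $\NS$ is defined in a similar way with two kinds of
particles \cite{SAL}, and it is a product for $k=1$.

For the other values of $k$ several descriptions are available.
The polynomial $\RR$ is a correlation function of
${\mathbb Z}_k$ parafermions \cite{ZF,RR} up to an elementary factor.
It has the lowest degree among the symmetric polynomials which vanish when
$k+1$ variables coincide \cite{FS,RR}. It is also a Jack polynomial with the
parameter $-(k+1)$ \cite{FJMM,BH}.
These descriptions lead to recursions for the coefficients \cite{BR}
and to truncated matrix product representations \cite{EPRB}, but not to an
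exact algorithm of polynomial cost.
To our knowledge, no hardness result has been known either.
The hardness of the Jones polynomial \cite{Ku} concerns the monodromy
of conformal blocks, while our polynomials have no monodromy.
The closest lower bounds that we know are those for monomial symmetric
polynomials \cite{CLS,BCDJ}, and they do not apply to $\RR$.

We show that the list of easy cases above is complete, unless every \#P function is
computable in polynomial time. The evaluation of $\RR$ is \#P-hard for each
$k\ge3$, and that of $\NS$ is \#P-hard for each $k\ge2$
(Theorem \ref{main}). The problem remains \#P-hard if we ask only for the
absolute value up to a factor of two (Theorem \ref{approx}).
These are worst-case statements, for coordinates with polynomially many digits.
We make no claim about typical configurations or about sampling.

The difficulty is that the input consists only of the positions of
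the particles. There are no weights in which a graph could be encoded, and
the function is symmetric. We overcome this in the following way.
Put $k(q+1)-1$ particles on a small ring. As the ring shrinks it acts on the other
particles as a single hole, differentiated $q$ times. By distorting
the ring we can replace this derivative by any linear combination of the first $q$
derivatives with nonzero top coefficient.
The proof uses a Ward identity of the usual kind \cite{ZF}, with a test function
chosen so that all the residues on the ring vanish.

With such rings each hole can be given its own wave function.
We let each of $n$ holes choose one of $n$ particles and move toward it.
The most singular terms are those in which every particle meets exactly one hole,
and their coefficients are the phases of anyons. In this way we obtain a
permanent twisted by a root of unity. For $\Psi^{\rm RR}_2$ it is the determinant, in
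agreement with (\ref{pf}). In the cases of our theorem it counts the independent sets of a
bipartite graph.

The paper is arranged as follows.
Section 2 contains the definitions.
In Section 3 we compute the limit of a shrinking ring.
In Section 4 we deduce that Taylor coefficients of correlation functions with holes
can be computed from the values of the wave function.
The twisted permanent is obtained in Section 5, and the hardness theorems
are proved in Section 6. Three numerical lemmas are proved in Section 7.

\section{The wave functions}

A {\it colouring} of a set of variables is a map $c$ from this set to $\{1,\dots,k\}$.
For $z=(z_1,\dots,z_{kn})$ and $w=(w_1,\dots,w_{kn})$ we set
\begin{align}
\RR(z)&:=\sum_c\prod_{\substack{i<j\\ c_i=c_j}}(z_i-z_j)^2,\\
\NS(z;w)&:=\sum_{c,c'}\prod_{\substack{i<j\\ c_i=c_j}}(z_i-z_j)^2
\prod_{\substack{i<j\\ c'_i=c'_j}}(w_i-w_j)^2
\prod_{\substack{i,j\\ c_i=c'_j}}(z_i-w_j).
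\end{align}
Here $c$ and $c'$ run over the colourings of $z$ and $w$ which use each colour $n$ times.

Suppose that $w$ consists of $k$ copies of each of $a_1,\dots,a_n$.
In a nonzero term the copies have different colours. Hence
\begin{equation}
\RR(w)=(k!)^n\prod_{i<j}(a_i-a_j)^{2k},\qquad
\NS(z;w)=\RR(z)\,\RR(w)\prod_{i=1}^{kn}\prod_{j=1}^n(z_i-a_j).
\label{cluster}
\end{equation}

Throughout the paper $k\ge2$ is fixed. We treat two cases together, and
write $\Psi$ for $\RR$ in the case (RR) and for $\NS$ in the case (SS).
In the case (RR) everything that refers to $w$ is to be omitted.

We call a point {\it admissible} if its coordinates are distinct rational numbers
and $w_j<z_i$ for all $i,j$. At such a point $\Psi>0$.
We say that a quantity is {\it computable} if it can be computed in polynomial time
with an oracle for the values of $\Psi$ at admissible points.
The integer parameters $n$, $q$ and $J$ below are given in unary.

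For monic polynomials $P,Q\in\Q[t]$ of degree $kn$, denote by $\Psi[P,Q]$ the value of
$\Psi$ when $z$ is the list of the roots of $P$ and $w$ is that of $Q$.
It is a polynomial with integer coefficients in the coefficients of $P$ and $Q$.

\begin{lem}\label{roots}
The number $\Psi[P,Q]$ is computable from $P$ and $Q$.
\end{lem}

This is a numerical version of an idea of Bl\"aser and Jindal \cite{BJ}.
We prove it in Section \ref{app1}.

\section{A ring of particles}

Fix $q\ge0$ and set
$$
D:=k(q+1)-1 .
$$
Note that $D>q$. We denote by $[t^q]f$ the coefficient of $t^q$ in $f$.
Let $B_q:=[t^q](1-t)^{2/k-2}$. This is a positive rational number.

\begin{lem}\label{const}
Let $\zeta_1,\dots,\zeta_D$ be the $D$-th roots of unity. Then
$\RR(\zeta_1,\dots,\zeta_D,\tau)=C_q\tau^q$, where $C_q$ is nonzero and computable.
\end{lem}

\proof
The polynomial $\RR$ in $D+1$ variables is homogeneous of degree $kq(q+1)=Dq+q$.
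Multiplying all the variables by a $D$-th root of unity, we see that
only the powers $\tau^j$ with $j\equiv q$ modulo $D$ occur.
The degree in $\tau$ is at most $2q$, so only $\tau^q$ occurs.

On the unit circle we have $(x-y)^2=-xy|x-y|^2$. Hence, for $|\tau|=1$, the term
of a colouring is the product of the factors $|x-y|^2$ and a phase which does not
depend on the colouring. If $\tau^D\ne1$ the sum is nonzero. Thus $C_q\neq0$.

Finally $C_q=\RR[(t^D-1)(t-1)]$ is computable by Lemma \ref{roots}.
In the case (SS) we also use (\ref{cluster}) with $a_j=j+1$.
\qed

Let $g_1,\dots,g_k$ be holomorphic and nonzero near $0$. For $x=(x_1,\dots,x_D)$ set
\begin{equation}
Z(x;g):=\sum_c\ \prod_{\substack{i<j\\ c_i=c_j}}(x_i-x_j)^2\prod_i g_{c_i}(x_i),
\label{Zdef}
\end{equation}
where the sum is now over {\it all} colourings.
Let $R$ be a polynomial of degree at most $q$ with $R(0)=1$. Set
\begin{equation}
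P_\eta(t):=t^D-\eta R(t),\qquad S(t):=R(t)-\frac{tR'(t)}{D},
\label{ring}
\end{equation}
and denote by $x(\eta)$ the list of the roots of $P_\eta$.
By symmetry $Z(x(\eta);g)$ is holomorphic at $\eta=0$.
Fractional powers of functions close to $1$ are taken with the principal branch.

\begin{thm}\label{ringthm}
Suppose that the product $g_1\cdots g_k$ is a constant $\gamma$. Then
\begin{equation}
Z(x(\eta);g)=\eta^q\,\frac{C_q\gamma^{q+1}}{kB_q}\,
[t^q]\Bigl(S(t)^{1/k}\sum_{e=1}^k\frac1{g_e(t)}\Bigr)+O(\eta^{q+1}).
\label{ringeq}
\end{equation}
\end{thm}

\proof
Choose $r>0$ such that $R$, $S$ and the $g_e$ are holomorphic and nonzero on $|t|\le r$.
Let $\eta\ne0$ be small, so that $0<|x_j|<r$. We have
$P_\eta'R-P_\eta R'=Dt^{D-1}S$. Hence the roots are simple, and by
differentiating this equality at $x_j$ we get
\begin{equation}
\sum_{\substack{1\le i\le D\\ i\ne j}}\frac2{x_j-x_i}
=\frac{P_\eta''(x_j)}{P_\eta'(x_j)}=\frac{D-1}{x_j}+\frac{S'(x_j)}{S(x_j)}.
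\label{equil}
\end{equation}

Take $\rho<\min_j|x_j|$ and add one more point $x_0=\tau$ with $|\tau|<\rho$.
For a colouring $c$ of $x_0,\dots,x_D$, let ${\rm wt}(c)$ be its term as in (\ref{Zdef}). Set
\begin{align*}
H(t)&:=\sum_c{\rm wt}(c)\sum_{e=1}^k\frac1{g_e(t)}\prod_{i:\,c_i=e}\frac1{(t-x_i)^2},\\
\varphi(t)&:=t^{q+1}(1-\tau/t)^{2/k}S(t)^{1/k}.
\end{align*}
The function $\varphi$ is holomorphic on $\rho\le|t|\le r$.

Let us compute the residue of $\varphi H$ at $x_j$ for $j\ge1$.
Only the terms with $c_j=e$ have a pole there. Fix the colours of the points other than $x_j$.
The term with $c_j=e$ contributes the weight of these points multiplied by
$$
\varphi'(x_j)-\varphi(x_j)\Bigl(\frac{g_e'(x_j)}{g_e(x_j)}
+\sum_{i\ne j,\ c_i=e}\frac2{x_j-x_i}\Bigr).
$$
Since $\sum_e g_e'/g_e=0$, the sum over $e$ is
\begin{equation}
k\varphi'(x_j)-\varphi(x_j)\sum_{\substack{0\le i\le D\\ i\ne j}}\frac2{x_j-x_i}.
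\label{ward}
\end{equation}
On the other hand
$$
k\frac{\varphi'(t)}{\varphi(t)}=\frac{D-1}{t}+\frac2{t-\tau}+\frac{S'(t)}{S(t)} .
$$
Thus (\ref{ward}) vanishes by (\ref{equil}), and we obtain
\begin{equation}
\frac1{2\pi\I}\oint_{|t|=\rho}\varphi H\,dt=\frac1{2\pi\I}\oint_{|t|=r}\varphi H\,dt .
\label{two}
\end{equation}
We compare the coefficients of $\tau^q$ on the two sides.

First consider the left hand side. Fix the colours of $x_1,\dots,x_D$ and set
$\hat g_e(t):=g_e(t)\prod_{i\ge1,\,c_i=e}(t-x_i)^2$. The corresponding part of $H$ is
the term of (\ref{Zdef}) multiplied by
$$
\frac1{(t-\tau)^2}\sum_e\frac{\hat g_e(\tau)}{\hat g_e(t)}
+\sum_{e\ne e'}\frac{\hat g_{e'}(\tau)}{\hat g_e(t)} .
$$
The product of this expression and $\varphi$ has the form
$t^{q-1}(1-\tau/t)^{2/k-2}(k+h(t,\tau))$, where $h$ is holomorphic and $h(0,0)=0$.
The monomials coming from $h$ have total degree at least $q$ in $(t,\tau)$, so they do
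not contribute to $\tau^qt^{-1}$. Therefore the coefficient of $\tau^q$ on the left hand
side is exactly $kB_qZ(x;g)$.

Next consider the right hand side. We expand the integrand as a power series in
$x_0,\dots,x_D$. A colouring which uses the colour $e$ exactly $n_e$ times has order
$\sum_e n_e(n_e-1)$. Since $\sum_en_e=k(q+1)$, this is at least $kq(q+1)$, with equality
only if all $n_e$ are equal to $q+1$. Hence the homogeneous part of the lowest degree is
$$
\RR(x_1,\dots,x_D,\tau)\,\gamma^{q+1}\,t^{-q-1}S(t)^{1/k}\sum_e\frac1{g_e(t)} .
$$
The coefficient of $\tau^q$ in $\RR$ is homogeneous of degree $Dq$ in $x_1,\dots,x_D$, and the
rest of the series contributes only higher degrees.
Now $x_j=\eta^{1/D}(\zeta_j+o(1))$. By Lemma \ref{const} we get (\ref{ringeq})
with the error $o(\eta^q)$. The error is holomorphic in $\eta$, hence it is $O(\eta^{q+1})$.
\qed

\section{Correlation functions with holes}

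Let $\alpha_\up,\alpha_\dn$ be vectors in the Euclidean plane such that
$$
(\alpha_\up,\alpha_\up)=(\alpha_\dn,\alpha_\dn)=2,\qquad(\alpha_\up,\alpha_\dn)=1 .
$$
We consider points $z_p$ with charges $\alpha_p\in\{\pm\alpha_\up,\pm\alpha_\dn\}$.
The point is a {\it particle} if the sign is $+$, and a {\it hole} otherwise.
The arrow is called its {\it spin}. Set
$$
d(z_p,z_{p'}):=(z_p-z_{p'})^{(\alpha_p,\alpha_{p'})} .
$$
If the spins differ, the point of spin $\up$ is written first on the right hand side.
If they agree, the exponent is even and the order is irrelevant.

A colouring is {\it balanced} if the total charge of the points of colour $e$ does not depend on $e$.
Set
$$
\Phi:=\sum_{c\ {\rm balanced}}\ \prod_{\substack{p<p'\\ c_p=c_{p'}}}d(z_p,z_{p'}).
$$
The wave function $\Psi$ is the special case without holes, where the $z_i$ have spin $\up$
and the $w_j$ have spin $\dn$.

Suppose that each point $z_p$ lies close to a given integer $\bar z_p$, which we call its
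{\it site}. Several particles may share a site. We define
\begin{equation}
K:=\Phi\prod_{\substack{p<p'\\ \bar z_p\ne\bar z_{p'}}}
\Bigl(\frac{z_p-z_{p'}}{\bar z_p-\bar z_{p'}}\Bigr)^{-(\alpha_p,\alpha_{p'})/k}.
\label{Kdef}
\end{equation}
If all the sites are distinct, $K$ is a correlation function of parafermions up to a constant.

\begin{lem}\label{hole}
Suppose that the points at the site $a$ are $D$ particles $a+x_j(\eta)$ of the same charge
$\alpha$. Denote the other points by $z=(z_p)$. Then
$$
K(a+x(\eta),z)=\eta^q\,\frac{C_q\gamma^{q+1}}{kB_q}\,
[t^q]\bigl(S(t)^{1/k}K(a+t,z)\bigr)+O(\eta^{q+1}).
$$
On the right hand side $a+t$ is a hole of charge $-\alpha$ at the site $a$,
and $\gamma:=\prod_pd(a,\bar z_p)$, where $a$ is given the charge $\alpha$.
\end{lem}

\proof
Fix a colouring of $z$. For $\lambda_1,\dots,\lambda_k$ on the unit circle with product $1$, set
$$
g_e(t):=\lambda_e\prod_{p:\,c_p=e}d(a+t,z_p)
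\prod_p\Bigl(\frac{a+t-z_p}{a-\bar z_p}\Bigr)^{-(\alpha,\alpha_p)/k},
$$
where $a+t$ has the charge $\alpha$. Then $g_1\cdots g_k=\gamma$.
Apart from $\lambda_e$, the function $g_e(t)$ is the factor in (\ref{Kdef})
which couples $z$ to a particle of colour $e$ at $a+t$. Its inverse is the factor
for a hole of colour $e$.

Multiply (\ref{ringeq}) by $\prod_{\alpha_p=\alpha}\lambda_{c_p}\prod_{\alpha_p=-\alpha}\lambda_{c_p}^{-1}$
and average over $\lambda$. The average of $\prod_e\lambda_e^{n_e}$ is $1$ if all
the $n_e$ are equal, and $0$ otherwise. Hence on both sides only the colourings balanced
in the spin of $\alpha$ remain. The balance in the other spin is a condition on the colouring of $z$
alone. Multiply by the factors within $z$ and sum over the colourings of $z$ satisfying this condition.
\qed

From now on we set
$$
a_i:=i,\qquad b_j:=n+j\qquad(1\le i,j\le n).
$$
Let $\sigma_1,\dots,\sigma_n$ and $\sigma'_1,\dots,\sigma'_n$ be two lists of spins.
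In the case (RR) all of them are $\up$. In the case (SS) half of each list is $\up$.
Denote by $K(t_1,\dots,t_n)$ the function (\ref{Kdef}) for holes $t_i$ of spin
$\sigma_i$ at the sites $a_i$, and particles of spin $\sigma'_j$ placed exactly at the sites $b_j$.
Expand it as
$$
K(t_1,\dots,t_n)=\sum_{m_1,\dots,m_n\ge0}K_m\prod_i(t_i-a_i)^{m_i}.
$$

\begin{prop}\label{jets}
For given numbers $L_{i,m}\in\Q(\I)$, $1\le i\le n$, $0\le m\le q$, the sum
$$
\langle L\rangle:=\sum_{0\le m_1,\dots,m_n\le q}K_m\prod_iL_{i,m_i}
$$
is computable.
\end{prop}

\proof
First suppose that the $L_{i,m}$ are rational and $L_{i,q}=1$.
Set $F_i(t):=\sum_mL_{i,q-m}t^m$, and let $S_i$ be the truncation of $F_i^k$ at degree $q$.
Then $S_i^{1/k}\equiv F_i$ modulo $t^{q+1}$.
Since $q<D$, there is a unique $R_i$ related to $S_i$ by (\ref{ring}). Set
$$
P(t):=\prod_{\sigma_i=\up}\bigl((t-a_i)^D-\eta_iR_i(t-a_i)\bigr)\prod_{\sigma'_j=\up}(t-b_j),
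$$
and define $Q$ in the same way with $\dn$. In the case (SS) they have the same degree, and
in both cases $\deg P$ is divisible by $k$.

The function $K$ for the roots of $P$ and $Q$ is holomorphic in $\eta_1,\dots,\eta_n$.
It is the product of the polynomial $\Psi[P,Q]$ and a holomorphic function with value $1$ at the origin.
By Lemma \ref{hole} it is divisible by each $\eta_i^q$. Applying that lemma to the sites
$a_1,\dots,a_n$ in turn, we find
$$
\Psi[P,Q]=(\eta_1\cdots\eta_n)^q
\Bigl(\Bigl(\frac{C_q}{kB_q}\Bigr)^n(\gamma_1\cdots\gamma_n)^{q+1}\langle L\rangle
+O(\eta_1,\dots,\eta_n)\Bigr).
$$
Here $\gamma_i$ is the constant $\gamma$ at the $i$-th step. It is an explicit nonzero rational
number of polynomial length. Set all the $\eta_i$ equal to $\eta$.
Then $\Psi[P,Q]$ is a polynomial in $\eta$ of polynomially bounded degree.
We compute its coefficient of $\eta^{nq}$ by Lemma \ref{roots} and interpolation.
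By Lemma \ref{const} this gives $\langle L\rangle$.

By rescaling, $\langle L\rangle$ is computable whenever the entries are rational and all $L_{i,q}\ne0$.
In general write $L=L'+\I L''$ with rational $L',L''$, and set
$$
L_{i,m}(x):=L'_{i,m}+xL''_{i,m}+\delta_{m,q}\,x(1+x^2).
$$
Then $\langle L(x)\rangle$ has degree at most $3n$, and $\prod_iL_{i,q}(x)$ has at most $3n$ zeros.
Interpolate from other integers $x$, and put $x=\I$.
\qed

\section{The twisted permanent}

We say that an $n\times n$ matrix $X$ {\it respects spins} if $X_{ij}=0$ whenever $\sigma_i\ne\sigma'_j$.
Set $\xi:=e^{\pi\I/k}$ and
$$
\per X:=\sum_{f\in{\mathfrak S}_n}\ \prod_iX_{i,f(i)}
\prod_{\substack{i<l\\ f(i)>f(l)}}\xi^{(\alpha_{\sigma_i},\alpha_{\sigma_l})}.
$$

\subsection{Moving the holes}

Let $A$ be a matrix over $\Q(\I)$ which respects spins. For $s$ near $0$ set
$$
Y(s):=\sum_f\prod_iA_{i,f(i)}\;
K\bigl(a_1+s(b_{f(1)}-a_1),\dots,a_n+s(b_{f(n)}-a_n)\bigr),
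$$
where $f$ runs over all the maps from $\{1,\dots,n\}$ to itself.
Take $L_{i,m}=s^m\sum_jA_{ij}(b_j-a_i)^m$. Then $\langle L\rangle$ is a polynomial in $s$ of degree
at most $nq$, and it agrees with $Y(s)$ modulo $s^{q+1}$.
By Proposition \ref{jets} the Taylor coefficients of $Y$ up to order $q$ are computable.
The same is true for
$$
W(u):=(1+u)^{-E}\,Y\Bigl(\frac u{1+u}\Bigr),\qquad E:=2n\Bigl(1-\frac1k\Bigr).
$$

Let us write $W$ explicitly. Fix $f$ and a balanced colouring $c$ of the $2n$ points.
Each point moves linearly from its site $\bar z_p$ at $s=0$ to a point $z'_p$ at $s=1$.
Here $z'_p=b_{f(i)}$ for the $i$-th hole and $z'_p=b_j$ for the $j$-th particle. Set
$$
\rho_{pp'}:=\frac{z'_p-z'_{p'}}{\bar z_p-\bar z_{p'}},\qquad
e_{pp'}:=(\alpha_p,\alpha_{p'})\Bigl(\delta_{c_p,c_{p'}}-\frac1k\Bigr).
$$
Note that
\begin{equation}
\rho_{pp'}=0\quad{\rm or}\quad\frac1{2n}\le|\rho_{pp'}|\le n,\qquad{\rm and}\qquad
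\sum_{p<p'}|e_{pp'}|\le4n^2 .
\label{bounds}
\end{equation}
Let $\nu_1,\dots,\nu_k$ be the projections of the standard basis of ${\mathbb R}^k$ to the hyperplane
of sum zero. Set $\beta_p:=\alpha_p\otimes\nu_{c_p}$. Then $e_{pp'}=(\beta_p,\beta_{p'})$, so that
for any set $I$ of points
\begin{equation}
\sum_{p<p'\ {\rm in}\ I}e_{pp'}=\frac12\Bigl|\sum_{p\in I}\beta_p\Bigr|^2-|I|\Bigl(1-\frac1k\Bigr).
\label{square}
\end{equation}
The colouring is balanced if and only if $\sum_p\beta_p=0$. Hence the sum of all the $e_{pp'}$ is $-E$.
At $s=u/(1+u)$ the difference of two points is
$(\bar z_p-\bar z_{p'})(1+\rho_{pp'}u)/(1+u)$. Therefore
\begin{equation}
W(u)=\sum_{f,c}\kappa_{f,c}\prod_{p<p'}(1+\rho_{pp'}u)^{e_{pp'}},\qquad
\kappa_{f,c}:=\prod_iA_{i,f(i)}\prod_{\substack{p<p'\\ c_p=c_{p'}}}d(\bar z_p,\bar z_{p'}).
\label{Wformula}
\end{equation}
This formula continues $W$ analytically to the upper half plane.

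\subsection{The limit}

\begin{prop}\label{limit}
Set $X_{ij}:=A_{ij}|a_i-b_j|^{2/k-2}$. Then
$$
\lim_{y\to+\infty}W(\I y)=\Theta\,\per X,
$$
where
$$
\Theta:=k^n\prod_{p<p'}|\bar z_p-\bar z_{p'}|^{(\alpha_p,\alpha_{p'})/k}
\prod_{j<j'}\xi^{-(\alpha_{\sigma'_j},\alpha_{\sigma'_{j'}})}.
$$
\end{prop}

\proof
Let $I_j$ be the set of the points with $z'_p=b_j$. We have $\rho_{pp'}=0$ exactly when $p$ and $p'$
belong to the same $I_j$. By (\ref{square}),
\begin{equation}
\sum_{\rho_{pp'}\ne0}e_{pp'}=-h,\qquad
h:=\frac12\sum_j\Bigl|\sum_{p\in I_j}\beta_p\Bigr|^2\in\frac1k{\mathbb Z}_{\ge0}.
\label{hdef}
\end{equation}
The term $(f,c)$ of (\ref{Wformula}) is $O(y^{-h})$, so only the terms with $h=0$ survive.
If $h=0$, every $I_j$ contains a hole. Thus $f$ is a permutation, and the $i$-th hole has the same spin
and colour as the $f(i)$-th particle. For each permutation respecting spins there are $k^n$
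such colourings, and all of them are balanced.

Since $h=0$, the limit of such a term is $\kappa_{f,c}\prod_{\rho_{pp'}\ne0}\rho_{pp'}^{e_{pp'}}$, where
negative $\rho_{pp'}$ have the argument $-\pi$. We separate the two parts of the exponent $e_{pp'}$.

The integer part turns $d(\bar z_p,\bar z_{p'})$ into $d(z'_p,z'_{p'})$ for the pairs
with $\rho_{pp'}\ne0$. The four such factors between $I_j$ and $I_{j'}$ cancel.
What remains is $\prod_iA_{i,f(i)}(a_i-b_{f(i)})^{-2}$.

In the absolute value of the fractional part, the factors $|z'_p-z'_{p'}|$ cancel in the same way.
We are left with
$$
\prod_{p<p'}|\bar z_p-\bar z_{p'}|^{(\alpha_p,\alpha_{p'})/k}\prod_i|a_i-b_{f(i)}|^{2/k}.
$$
Each pair with $\rho_{pp'}<0$ contributes the phase $\xi^{(\alpha_p,\alpha_{p'})}$.
Two holes form such a pair exactly when they form an inversion of $f$.
The $i$-th hole and the $j$-th particle do so exactly when $j<f(i)$, and these pairs give the
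last factor of $\Theta$. Two particles never do.
\qed

\begin{lem}\label{continuation}
The limit in Proposition \ref{limit} is computable with an error at most $2^{-J}$.
\end{lem}

The proof is given in Section \ref{app2}.

\begin{thm}\label{perthm}
Let $X$ be a matrix over $\Q(\xi)$ which respects spins.
Then $\per X$ is computable with an error at most $2^{-J}$.
\end{thm}

\proof
Approximate the numbers $X_{ij}|a_i-b_j|^{2-2/k}$ by $A_{ij}\in\Q(\I)$, keeping the zero entries.
Polynomially many digits suffice to change the twisted permanent by less than $2^{-J-1}$.
The constant $\Theta$ is explicit, and $\log|\Theta|=O(n^2\log 2n)$.
Now apply Proposition \ref{limit} and Lemma \ref{continuation}.
\qed

\section{Hardness of evaluation}

\subsection{Exact values}

Hardness is understood with respect to polynomial time Turing reductions.
We use the theorem of Provan and Ball \cite{PB} that it is \#P-complete to count the
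independent sets of a bipartite graph.

\begin{thm}\label{main}
The evaluation of $\RR$ at admissible points is \#P-hard for every fixed $k\ge3$.
The evaluation of $\NS$ at admissible points is \#P-hard for every fixed $k\ge2$.
\end{thm}

\rem
By homogeneity we may take the coordinates to be integers. Then $\Psi$ is a sum of positive
integers over colourings, and so it belongs to \#P. The general states of the two series are obtained by
multiplying $\Psi$ by a power of the Vandermonde determinant of all the coordinates.
Since we use only points with distinct coordinates, Theorems \ref{main} and \ref{approx} hold for them too.
This includes the fermionic states.
\medskip

\proof
Let $\Gamma$ be a bipartite graph with the vertex classes $U,V$ and $m$ edges.
Adding an isolated vertex multiplies the number of independent sets by $2$, and
adding a disjoint copy of $K_{2,3}$ multiplies it by $11$.
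Hence we may assume that $|U|+|V|=m$.

We form two words whose letters are the vertices and the edges.
For each $u\in U$ in turn, write $u$, then all the edges at $u$, and then $u$ again.
Call the resulting word ${\cal W}_U$, and define ${\cal W}_V$ in the same way.
Label the rows of a matrix of size $n=4m$ by the word ${\cal W}_U{\cal W}_V$.
Label the columns by ${\cal W}_U$ followed by ${\cal W}_V$ read backwards.
Every letter labels two rows and two columns.
In the case (SS) the vertices have spin $\up$ and the edges have spin $\dn$.

Two letters {\it interlace} in a word if their occurrences alternate.
Two vertices never interlace. A vertex and an edge interlace exactly when they are incident, and this
holds for both words. Two edges interlace in exactly one of the two words, because the second
half is reversed.

Let $X$ vanish outside the $2\times2$ blocks given by the letters.
A permutation which contributes to $\per X$ is described by numbers $x_\ell\in\{0,1\}$.
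Here $x_\ell=0$ if it uses the diagonal of the block of the letter $\ell$, and $x_\ell=1$ otherwise.
Let $N(x_\ell,x_{\ell'})$ be the number of inversions between the blocks of $\ell$ and $\ell'$.
Denote their rows by $r_1<r_2$ and $r'_1<r'_2$, and their columns by $s_1<s_2$ and $s'_1<s'_2$.
Two entries $(r,s)$ and $(r',s')$ contribute $(1-{\rm sgn}(r-r')\,{\rm sgn}(s-s'))/2$ inversions. Hence
$$
N(1,1)-N(1,0)-N(0,1)+N(0,0)=-\tfrac12\,\epsilon(r,r')\,\epsilon(s,s'),
$$
where
$$
\epsilon(r,r'):=\sum_{a,b=1}^2(-1)^{a+b}\,{\rm sgn}(r_a-r'_b).
$$
The number $\epsilon$ is $0$ unless the letters interlace. If they do, it is $\pm2$, and the sign
depends only on which letter comes first. For an incident vertex and edge, the same letter comes first
in both words. So the difference above is $-2$ for incident pairs and $0$ for all other pairs.

It follows that the phase of the permutation is
$$
\chi_0\prod_\ell\chi_\ell^{x_\ell}\prod_{e=uv}\omega^{x_e(x_u+x_v)} .
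$$
Here $\chi_0$ and $\chi_\ell$ are powers of $\xi$ which are found by counting inversions, and
$$
\omega=\xi^{-4}\quad\mbox{in the case (RR)},\qquad\omega=\xi^{-2}\quad\mbox{in the case (SS)}.
$$
The assumption on $k$ means precisely that $\omega\ne1$.

Set three entries of each block equal to $1$. Set the lower left entry equal to
$\lambda^{\deg v}/\chi_v$ for a vertex $v$, and to $\mu/\chi_e$ for an edge $e$.
Summing over the $x_e$ we get
$$
\chi_0^{-1}\per X=\sum_{m_1,m_2}{\cal N}_{m_1,m_2}\,\lambda^{m_1+2m_2}
(1+\mu)^{m-m_1-m_2}(1+\mu\omega)^{m_1}(1+\mu\omega^2)^{m_2}.
$$
Here ${\cal N}_{m_1,m_2}$ is the number of vertex sets which contain exactly one end of $m_1$ edges and
both ends of $m_2$ edges.

The polynomials in $(\lambda,\mu)$ in this sum are linearly independent. Indeed, those with the same
power of $\lambda$ have different $m_1$, and $m_1$ is the order of the zero at $\mu=-1/\omega$
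because $\omega\ne1$. Their degree in each variable is at most $2m$.
By Gaussian elimination over the fixed field $\Q(\xi)$, we can therefore write the number
$\sum_{m_1}{\cal N}_{m_1,0}$ as a linear combination of the values of $\per X$ at
$\lambda,\mu\in\{1,\dots,2m+1\}$. The coefficients are found in polynomial time.
This number is the number of independent sets of $\Gamma$.
By Theorem \ref{perthm} we compute it with an error less than $1/2$, and hence exactly.
\qed

\subsection{Approximate values}

An {\it approximate oracle} takes a point with distinct coordinates in $\Q(\I)$, and returns a rational
number of polynomial length between $|\Psi|/2$ and $2|\Psi|$.
We recover exact values by locating zeros, as was done for the permanent in \cite{AA}.

\begin{lem}\label{zeros}
Suppose that two admissible points differ in one coordinate. With an approximate oracle, the ratio of the
values of $\Psi$ at these points can be computed in polynomial time with a relative error at most $2^{-J}$.
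\end{lem}

We postpone the proof to Section \ref{app3}.

\begin{thm}\label{approx}
For the values of $k$ in Theorem \ref{main}, it is \#P-hard to approximate $|\Psi|$
within a factor of two at points with distinct coordinates in $\Q(\I)$.
\end{thm}

\proof
Take an admissible point. By homogeneity we may assume that its coordinates are integers.
Then $\Psi$ is a positive integer of polynomial length.

Choose a second point consisting of $k$-fold integers, with the $z_i$ to the right and the $w_j$ to the left of
all the given coordinates. The value of $\Psi$ there is a positive integer given by (\ref{cluster}).
Perturb this point by distinct exponentially small rationals. We get an admissible point at which
$\Psi$ is known with an exponentially small relative error.

Now replace its coordinates by the given ones, one at a time. All the intermediate points are admissible.
Lemma \ref{zeros} gives $\Psi$ at the given point with an error less than $1/2$.
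Thus the assertion follows from Theorem \ref{main}.
\qed

\section{Proofs of the numerical lemmas}

\subsection{Evaluation at the roots of a polynomial}\label{app1}

\noindent{\it Proof of Lemma \ref{roots}.}\quad
Let $N=\deg P$. Set $Q_0:=\prod_{j=1}^N(t-j)$ and $P_0:=\prod_{j=N+1}^{2N}(t-j)$, and
$$
P_\theta:=P_0+\theta(P-P_0),\qquad Q_\theta:=Q_0+\theta(Q-Q_0).
$$
At half-integers we have $|P_0|,|Q_0|\ge1/4$. Hence there is a rational $\theta_0>0$ of polynomial length
such that, for $0\le\theta\le\theta_0$, the signs of $P_\theta$ and $Q_\theta$ at
$\frac12,\frac32,\dots,2N+\frac12$ do not depend on $\theta$.
For such $\theta$ each root of $P_0$ has exactly one root of $P_\theta$ at a distance less than $1/2$,
and this root is real. The same holds for $Q_\theta$.

By bisection we approximate these roots by an admissible point to any polynomial number of digits.
The gradient of $\Psi$ is at most exponentially large in this region. So the oracle gives
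$\Psi[P_\theta,Q_\theta]$ to any polynomial number of digits.
For rational $\theta$ this value is rational, with a known denominator of polynomial length.
Thus we obtain it exactly. It is a polynomial in $\theta$ of degree at most $4N^2$.
Interpolate it from points of $[0,\theta_0]$ and put $\theta=1$.
\qed

\subsection{Analytic continuation}\label{app2}

The first step below is the method of composing a Taylor series with a map from the disc, which is
familiar from the approximation of partition functions \cite{Ba}.
\medskip

\noindent{\it Proof of Lemma \ref{continuation}.}\quad
Choose $M\ge\sum_{f,c}|\kappa_{f,c}|$ such that $M\ge1$ and $\log M$ is polynomially bounded.

First we compute $W(\I y)$ for rational $y\ge1$, in time polynomial also in the value of $y$. Set
$$
u(x):=\frac{2x}{n(1+x^2)},\qquad\mbox{so that}\qquad
1+\rho\,u(x)=\frac{1+2\rho x/n+x^2}{1+x^2}.
$$
For real $\rho$ with $|\rho|\le n$, both quadratic polynomials have their zeros on the unit circle.
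By (\ref{bounds}) and (\ref{Wformula}), the function $W(u(x))$ is holomorphic in $|x|<1$, and
$$
|W(u(x))|\le M\Bigl(\frac2{1-r}\Bigr)^{8n^2}\qquad(|x|\le r<1).
$$
Define $\theta\in(0,1)$ by $2\theta=ny(1-\theta^2)$. Then $1-\theta\ge1/(2ny)$, and $u$ maps
the segment from $0$ to $\I\theta$ onto the segment from $0$ to $\I y$.
Apply Cauchy's estimate with $r=(1+\theta)/2$. The Taylor polynomial of $W(u(x))$ of degree $q$, evaluated at
$\I\theta$, differs from $W(\I y)$ by at most
$$
4ny\,M\,(8ny)^{8n^2}e^{-q/(4ny)} .
$$
This Taylor polynomial is computable. Hence we get any polynomial number of digits of $W(\I y)$
with a polynomially bounded $q$.

Next we pass to the limit. Set $G(v):=W(\I v^{-k})$ for $v>0$. By (\ref{hdef}),
$$
G(v)=\sum_{f,c}\kappa_{f,c}\,v^{kh}\prod_{\rho_{pp'}\ne0}(\I\rho_{pp'}+v^k)^{e_{pp'}} .
$$
Since $kh$ is a non-negative integer, $G$ extends holomorphically to $|v|\le1/(4n)$.
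By (\ref{bounds}) it is bounded there by $M':=M(4n)^{4n^2}$. The limit that we want is $G(0)$.

Let $T$ be a positive integer and $\delta:=1/(16nT)$. By Cauchy's estimate,
$|G^{(T)}|\le T!\,M'(8n)^T$ on $[0,T\delta]$. Hence
$$
\Bigl|\sum_{j=0}^T(-1)^j\binom TjG(j\delta)\Bigr|\le\delta^T\,T!\,M'(8n)^T\le2^{-T}M' .
$$
Take $T>J+1+\log_2M'$, polynomially bounded. For $1\le j\le T$ the value $G(j\delta)$ is $W(\I y)$ with
$1\le y\le(16nT)^k$. Since $k$ is fixed, the first step computes it with an error at most $2^{-T-J-1}$.
The inequality above then gives $G(0)$ with an error at most $2^{-J}$.
\qed

\subsection{Location of zeros}\label{app3}

We use Weyl's method of subdividing squares \cite{We}.
\medskip

\noindent{\it Proof of Lemma \ref{zeros}.}\quad
Let $p(t)$ be $\Psi$ as a function of the coordinate which changes, and let $t_0,t_1$ be its two values.
Then $p(t_0),p(t_1)>0$. We know a bound $d\ge1$ for the degree of $p$ and a polynomial bound for the length of its
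rational coefficients. By the bounds of Cauchy and Mahler \cite{Ma} we can find a polynomially bounded $\Lambda$
with the following property. The zeros of $p$ have modulus less than $2^\Lambda$, and
the distinct zeros are at a distance at least $2^{-\Lambda}$ from each other and from $t_0,t_1$.
The ratio $p(t_1)/p(t_0)$ is the product of $(t_1-r)/(t_0-r)$ over the zeros $r$.
So it suffices to find the zeros to any polynomial number of digits, together with their multiplicities.
We call the oracle only at non-real $t$, so that the coordinates are distinct.

Consider a dyadic square with the centre $c$ and the side $\delta$.
Let $M$ be the maximum of $|p|$ on the disc $|t-c|\le100\delta$.
By Bernstein's inequality $|p'|\le dM/(100\delta)$ on this disc.
Hence $|p|\ge M/2$ at some point of a $(50\delta/d)$-net of the disc, which has $O(d^2)$ points.
Let $\hat M$ be the largest answer of the oracle on the net, and $\hat p$ its answer at $c$.
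We keep the square if $\hat M>10\hat p$.

If the square contains a zero $r$, the maximum principle for $p(t)/(t-r)$ gives $|p(c)|\le M/99$.
Then $\hat M\ge M/4$ and $\hat p\le2M/99$, and the square is kept.
If there is no zero within the distance $400d\delta$ of $c$, then
$M\le(1+1/(4d))^d|p(c)|\le2|p(c)|$. Then $\hat M\le8\hat p$, and the square is discarded.

Start with four dyadic squares which cover the zeros, and repeatedly divide each kept square into four.
At each stage $O(d^3)$ squares are kept. They cover the zeros, and their centres lie within $400d\delta$ of zeros.
After polynomially many stages all the distinct zeros are located to the required precision.

It remains to find the multiplicity $\nu$ of a zero $r$. Set $\delta':=2^{-\Lambda}/(10^4d)$.
Choose two points whose distances from $r$ are $\delta'$ and $100\delta'$, up to a relative error $1/(100d)$.
The ratio of the values of $|p|$ at these points is $100^\nu$ up to a factor of $2$.
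Hence the oracle gives $100^\nu$ up to a factor of $8$, and this determines $\nu$.
\qed

\end{document}
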